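\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pa}{\partial}
\newcommand{\tm}{T_{\rm max}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}
\begin{document}
\title{The sharp threshold between global existence and blow-up\\
in a Lotka--Volterra model\\ with mutual population flux by attractive transition}
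\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Neumann problem for
\[
\left\{\begin{array}{l}
u_t=\nabla\cdot\Big[d_1\nabla u+\alpha v^2\nabla\Big(\dfrac uv\Big)\Big]+u(a_1-b_1u+c_1v),\\[3mm]
v_t=\nabla\cdot\Big[d_2\nabla v+\beta u^2\nabla\Big(\dfrac vu\Big)\Big]+v(a_2+b_2u-c_2v)
\end{array}\right.
\]
in a bounded domain of $\R^n$, with $d_1,d_2,\alpha,\beta,b_1,c_2>0$ and
$a_1,a_2,b_2,c_1\in\R$. In a ball of dimension $n\ge3$, all classical solutions are
shown to be global if and only if
$\beta c_1+\alpha b_2\le2\sqrt{\alpha\beta b_1c_2}$. The condition is sufficient in every
smooth domain. When it fails, we construct solutions that blow up at the rate
$(T-t)^{-1}$. This can happen for arbitrarily weak fluxes and for kinetics with a
globally stable equilibrium. For $n\le2$, in contrast, all solutions are global and
bounded for competitive, predator-prey and weakly cooperative kinetics, whatever the
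fluxes are. This answers a question of Kato and Kuto.

\medskip\noindent
{\bf Key words:} finite-time blow-up; global existence; cross-diffusion; attractive
transitional flux\\
{\bf MSC 2020:} 35B44 (primary); 35K51, 35B53, 92D25 (secondary)
\end{abstract}

\section{Introduction}

If the jump rate of a random walker depends on the density of a second species, then the
resulting diffusion equation depends on where this density is measured
(\cite[Section 5.4]{OL}). Measuring it at the point of departure leads to the
cross-diffusion of Shigesada, Kawasaki and Teramoto. Measuring it at the point of
arrival leads to the flux by attractive transition, which combines enhanced diffusion
with a taxis term of Keller--Segel type. A basic question about any such rule is whether
it can make densities unbounded in finite time although the local population dynamics
cannot. Here we decide this question for two species which both move by attractive
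transition.

\head{Problem.}
Since $v^2\nabla(u/v)=v\nabla u-u\nabla v$, the model takes the form
\begin{equation}\label{prob}
\left\{\begin{array}{ll}
u_t=\nabla\cdot\big(d_1\nabla u+\alpha(v\nabla u-u\nabla v)\big)+u(a_1-b_1u+c_1v),
 & x\in\Omega,\ t>0,\\[1mm]
v_t=\nabla\cdot\big(d_2\nabla v+\beta(u\nabla v-v\nabla u)\big)+v(a_2+b_2u-c_2v),
 & x\in\Omega,\ t>0,\\[1mm]
\pa_\nu u=\pa_\nu v=0, & x\in\pa\Omega,\ t>0,\\[1mm]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain with smooth boundary. We always assume that
\begin{equation}\label{coef}
d_1,d_2,\alpha,\beta,b_1,c_2>0,\qquad a_1,a_2,b_2,c_1\in\R .
\end{equation}
The signs of $c_1$ and $b_2$ distinguish competition, predation and cooperation. If both
are positive and $c_1b_2>b_1c_2$, then already spatially constant solutions can blow up.
The natural condition on the kinetics is therefore
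\begin{equation}\label{W}
\max\{c_1,0\}\cdot\max\{b_2,0\}<b_1c_2 ,
\end{equation}
under which all solutions are bounded when $\alpha=\beta=0$.

\head{Related works.}
Oeda and Kuto \cite{OK} studied steady states of the predator-prey model in which only
the predator moves by attractive transition, that is, $\beta=0$ and $b_2<0<c_1$.
Heihoff and Yokota \cite{HY} began the analysis of its time-dependent version. They
obtained bounded classical solutions for $n=2$, weak solutions for $n=3$, and convergence
to equilibrium for small $\alpha$.

Steady states of the fully coupled cooperative system (\ref{prob}) were investigated by
Adachi and Kuto \cite{AK}. The closest work to ours is that of Kato and Kuto \cite{KK},
who ask whether (\ref{W}) still guarantees global existence in (\ref{prob}). They prove
global existence when $d_1=d_2$, $n\le3$, $\Omega$ is convex and
\begin{equation}\label{K}
\beta c_1+\alpha b_2<2\sqrt{\alpha\beta b_1c_2},
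\end{equation}
a condition which implies (\ref{W}) and is more restrictive. Their proof rests on the
heat equation which $\beta u+\alpha v$ satisfies if $d_1=d_2$.

For several neighbouring models it has recently been shown that solutions do not blow up
in any dimension. This was done by Bai, Guo and Zhou \cite{BGZ} for the competitive
two-species Shigesada--Kawasaki--Teramoto system, and by Shi, Wang and Yang \cite{SWY}
for chemotaxis with signal consumption. Bothe \cite{B1} obtained global strong solutions
of the ternary Maxwell--Stefan system, whose diffusion matrix is algebraically close to
ours. For linear diffusion, quadratic systems with control of mass have global classical
solutions (\cite{FMT}). Diffusion-induced blow-up is known in other semilinear systems
(\cite{MNY}) and, outside the range (\ref{W}), in the mutualistic model (\cite{LNN}).
We know of no earlier blow-up result for (\ref{prob}) under (\ref{W}).

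\head{Purpose.}
We aim
\begin{enumerate}
\item[1)] to prove global existence under (\ref{W}) if $n\le2$, and under (\ref{K}) in
every dimension, with no restriction on $d_1,d_2$ or on the shape of $\Omega$;
\item[2)] to prove that for $n\ge3$ the threshold in (\ref{K}) is exact, so that
attractive transition itself can cause blow-up.
\end{enumerate}

\head{Main results.}
The first result concerns global solvability.

\begin{theo}\label{theo_global}
Assume (\ref{coef}), and let $u_0,v_0\in W^{1,\infty}(\Omega)$ be nonnegative.
\begin{enumerate}
\item[\rm(i)] If $n\le2$ and (\ref{W}) holds, then (\ref{prob}) has a unique global
classical solution, and
\begin{equation}\label{bdd}
\sup_{t>0}\|(u,v)(\cdot,t)\|_{L^\infty(\Omega)}
+\sup_{t\ge1}\|(u,v)(\cdot,t)\|_{W^{1,\infty}(\Omega)}<\infty .
\end{equation}
\item[\rm(ii)] If $n\ge1$ and $\beta c_1+\alpha b_2\le2\sqrt{\alpha\beta b_1c_2}$, then
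(\ref{prob}) has a unique global classical solution. If the inequality is strict, then
(\ref{bdd}) holds.
\end{enumerate}
\end{theo}

The second result is the principal one. It gives the converse of (ii).

\begin{theo}\label{theo_blowup}
Let $n\ge3$, $R>0$ and $\Omega=B_R(0)$. Assume (\ref{coef}) and
\begin{equation}\label{B}
\beta c_1+\alpha b_2>2\sqrt{\alpha\beta b_1c_2}.
\end{equation}
Then there are positive radial functions $u_0,v_0\in C^\infty(\bom)$ for which the
classical solution of (\ref{prob}) blows up at a finite time $T$. Moreover, with some
$C>1$,
\[
\frac1{C(T-t)}\le\min\{u(0,t),v(0,t)\}\le\|(u,v)(\cdot,t)\|_{L^\infty(\Omega)}
\le\frac C{T-t}\qquad\mbox{for all } t\in(0,T).
\]
\end{theo}

Thus the answer to the question in \cite{KK} is yes for $n\le2$ and no for $n\ge3$.
The threshold does not involve $d_1,d_2,a_1,a_2$, and it depends on the fluxes only
through $\alpha/\beta$. For example, let $a_1=a_2=b_1=c_2=1$ and $c_1=b_2=\frac12$. Then
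all positive solutions of the kinetic system tend to $(2,2)$. Nevertheless, in a
three-dimensional ball there are blow-up solutions exactly when
$\max\{\frac\alpha\beta,\frac\beta\alpha\}>7+4\sqrt3$, however small $\alpha$ and $\beta$
are. For the predator-prey kinetics of \cite{HY}, where $b_1=c_2=1$, $c_1=a>0$ and
$b_2=-b<0$, all solutions in that ball are global exactly when
$\sqrt{\beta/\alpha}\le(1+\sqrt{1+ab})/a$. We do not treat the one-sided case
$\alpha\beta=0$, and we prove blow-up only in balls.

\head{Main ideas.}
Section \ref{sec2} describes the structure behind both theorems. For $\alpha=\beta=1$,
the substitution
\[
u=(Z+d_1)\theta,\qquad v=(Z+d_2)(1-\theta)
\]
diagonalizes the diffusion matrix. The level lines of $Z$ and $\theta$ are straight, as
in Temple's class of conservation laws \cite{T}. For large $Z$, the size $Z$ diffuses at
a rate of order one and has a source $h(\theta)Z^2$. The ratio $\theta$ diffuses at a
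rate of order $Z$ and has a source $k(\theta)Z$. Condition (\ref{B}) says that $h$ is
positive somewhere.

In Section \ref{sec3} we show that bounded solutions can be continued. This follows from
a Liouville theorem, which combines the $\varepsilon$-regularity method of
\cite{GS,BRZ} with a logarithmic estimate in the manner of Moser \cite{M}, applied to a
line supporting the range of the solution. Supporting lines are also used for
continuation in \cite{BGZ}, and invariant lines appear in \cite{B2}. We then derive the
$L^\infty$ bounds.

Section \ref{sec4} contains the blow-up construction. Under (\ref{W}), the kinetics alone
would move $\theta$ out of the set $\{h>0\}$ before $Z$ becomes infinite. At a narrow
peak, however, fast diffusion ties $\theta$ to its value in a much larger neighbourhood.
For $n\ge3$ this neighbourhood holds far more mass than the peak produces, so that
$\theta$ hardly moves and $Z$ blows up like a solution of $Z_t=\Delta Z+Z^2$. We control
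the shape of the peak by three barriers for $Z_r$, in the spirit of Friedman and McLeod
\cite{FM}. Two conservation laws then show that, while $\max Z$ doubles from $N$ to $2N$,
the maximum of $\theta$ grows by at most $CN^{-1/64}$. These increments are summable.

\section{Preliminaries. Local existence and structure of the system}\label{sec2}

The pair $(\beta u,\alpha v)$ solves (\ref{prob}) with $\alpha=\beta=1$ and with
$b_1,c_1,b_2,c_2$ replaced by $b_1/\beta$, $c_1/\alpha$, $b_2/\beta$, $c_2/\alpha$. All
hypotheses of the theorems are preserved, so from now on $\alpha=\beta=1$. We write $f$
and $g$ for the two reaction terms and put
\[
w=(u,v),\quad S=u+v,\quad\gamma=d_2-d_1,\quad d_*=\min\{d_1,d_2\},\quad d^*=\max\{d_1,d_2\}.
\]
The system has both divergence and nondivergence form:
\begin{equation}\label{sys}
w_t=\nabla\cdot(A(w)\nabla w)+(f,g)=A(w)\Delta w+(f,g),\qquad
A(w)=\begin{pmatrix}d_1+v&-u\\-v&d_2+u\end{pmatrix}.
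\end{equation}
For $u,v\ge0$, the matrix $A(w)$ has positive trace and determinant, and its discriminant
is $(v-u-\gamma)^2+4uv\ge0$. Its eigenvalues are thus positive, and Amann's theory
\cite{A} gives the following (see also \cite[Theorem 1.1]{KK}).

\begin{lem}\label{lem_loc}
Let $u_0,v_0\in W^{1,\infty}(\Omega)$ be nonnegative. There are $\tm\in(0,\infty]$ and a
unique nonnegative classical solution
$w\in C^0([0,\tm);W^{1,2n}(\Omega))\cap C^\infty(\bom\times(0,\tm))$ of (\ref{prob}) such
that
\[
\mbox{if }\tm<\infty,\quad\mbox{then}\quad
\limsup_{t\nearrow\tm}\|w(\cdot,t)\|_{W^{1,\infty}(\Omega)}=\infty .
\]
If the data are smooth and constant near $\pa\Omega$, then $w$ is smooth up to $t=0$.
Radial data in a ball give a radial solution.
\end{lem}

For $P=(x,t)$ let $Q_r(P)=B_r(x)\times(t-r^2,t]$, and let $Q_r=Q_r(0,0)$. We need the
following linear Schauder estimate.

\begin{lem}\label{lem_schauder}
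Let $G$ be $\R^n$ or $\lambda^{-1}(\Omega-x_0)$ with $\lambda\in(0,1]$ and $x_0\in\bom$.
Let $0<r<r'$ and $Q_r^G=Q_r\cap(\overline G\times\R)$. Suppose that $w$ has nonnegative
components and norm at most $m$ in $C^{1/2,1/4}(Q^G_{r'})$. Then every smooth solution of
$z_t=A(w)\Delta z+F$ in $Q_{r'}^G$ with $\pa_\nu z=0$ on $\pa G$ satisfies
\[
\|z\|_{C^{2+1/2,1+1/4}(Q_r^G)}
\le C\big(\|z\|_{L^\infty(Q_{r'}^G)}+\|F\|_{C^{1/2,1/4}(Q_{r'}^G)}\big),
\]
where $C$ depends only on $m,r,r',d_1,d_2$ and $\Omega$.
\end{lem}
\proof
At any fixed point, a constant orthogonal change of the unknown makes $A(w)$ triangular
with positive diagonal, and it preserves the boundary condition. For frozen coefficients
we therefore apply the scalar estimate \cite[Chapter IV]{LSU} twice. The usual
localization gives the general case.
\qed

Next we introduce two families of affine functions of $w$. For $K\ge0$ and
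$\zeta\in[0,1]$ let
\[
\ell_K=\frac u{K+d_1}+\frac v{K+d_2}-1,\qquad
\psi_\zeta=(1-\zeta)u-\zeta v+\gamma\zeta(1-\zeta).
\]

\begin{lem}\label{lem_lines}
For arbitrary $f$ and $g$, smooth solutions of (\ref{sys}) satisfy
\begin{align}
\pa_t\ell_K&=\nabla\cdot\big((S-K)\nabla\ell_K-\ell_K\nabla S\big)
 +\frac f{K+d_1}+\frac g{K+d_2},\label{ell}\\
\pa_t\psi_\zeta&=\nabla\cdot\big((S+d_1+\gamma\zeta)\nabla\psi_\zeta-\psi_\zeta\nabla S\big)
 +(1-\zeta)f-\zeta g.\label{psi}
\end{align}
\end{lem}
\proof
We have $u_t=(d_1+S)\Delta u-u\Delta S+f$ and $v_t=(d_2+S)\Delta v-v\Delta S+g$. The
diffusive part of $\pa_t\ell_K$ is therefore
$(S-K)\Delta\ell_K+\Delta S-(\ell_K+1)\Delta S$. That of $\pa_t\psi_\zeta$ is
\[
(S+d_1+\gamma\zeta)\Delta\psi_\zeta-\gamma\zeta(1-\zeta)\Delta S
-\big(\psi_\zeta-\gamma\zeta(1-\zeta)\big)\Delta S .
\]
These expressions equal the stated divergences.
\qed

If $u,v\ge0$ and $\ell_0>0$, there is a unique $Z>0$ with $\ell_Z=0$. Hence there is a
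unique $\theta\in[0,1]$ with
\begin{equation}\label{coord}
u=(Z+d_1)\theta,\qquad v=(Z+d_2)(1-\theta).
\end{equation}
Where $\ell_0\le0$ we put $Z=0$, so that $Z\le S\le Z+d^*$ everywhere. On $\{Z>0\}$ we set
\[
D=d_1\theta+d_2(1-\theta),\qquad\Lambda=Z+d_1+d_2,\qquad\Gamma=Z+d_1+\gamma\theta\ge Z+d_* .
\]
There $S=Z+D$, and direct substitution gives
\begin{equation}\label{factor}
\ell_K=(Z-K)\Big(\frac\theta{K+d_1}+\frac{1-\theta}{K+d_2}\Big),\qquad
\psi_\zeta=(Z+d_1+\gamma\zeta)(\theta-\zeta).
\end{equation}

\begin{lem}\label{lem_coord}
On $\{Z>0\}$, the functions $Z$ and $\theta$ are smooth, satisfy the Neumann condition,
and solve
\begin{align}
Z_t&=D\Big(\Delta Z+\frac{2\gamma}\Gamma\nabla Z\cdot\nabla\theta\Big)+R_1(Z,\theta),\label{Z}\\
\theta_t&=\Lambda\Big(\Delta\theta+\frac2\Gamma\nabla Z\cdot\nabla\theta\Big)+R_2(Z,\theta).\label{th}
\end{align}
The quotients $R_1/Z^2$, $(f+g)/Z^2$ and $R_2/Z$ extend to smooth functions of
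$(1/Z,\theta)\in[0,1]^2$. At $1/Z=0$ they equal $h(\theta)$, $h(\theta)$ and $k(\theta)$,
respectively, where
\begin{align*}
h(\theta)&=-b_1\theta^2+(c_1+b_2)\theta(1-\theta)-c_2(1-\theta)^2,\\
k(\theta)&=\theta(1-\theta)\big[(c_1+c_2)(1-\theta)-(b_1+b_2)\theta\big].
\end{align*}
The sign of $\max_{[0,1]}h$ is that of $c_1+b_2-2\sqrt{b_1c_2}$.
\end{lem}
\proof
Let $e_1=\pa_Zw=(\theta,1-\theta)$ and $e_2=\pa_\theta w=(Z+d_1,-Z-d_2)$. Their determinant
is $-\Gamma\ne0$, and
\begin{equation}\label{eig}
Ae_1=De_1,\qquad Ae_2=\Lambda e_2,\qquad(1,-1)=(\gamma e_1+e_2)/\Gamma .
\end{equation}
Insert $\Delta w=e_1\Delta Z+e_2\Delta\theta+2(1,-1)\nabla Z\cdot\nabla\theta$ into
(\ref{sys}). This gives (\ref{Z}) and (\ref{th}) with
\[
R_1=\frac{(Z+d_2)f+(Z+d_1)g}\Gamma,\qquad R_2=\frac{(1-\theta)f-\theta g}\Gamma .
\]
The behaviour for large $Z$ follows from (\ref{coord}). Finally,
\[
h(\theta)=\big(c_1+b_2-2\sqrt{b_1c_2}\big)\theta(1-\theta)
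-\big(\sqrt{b_1}\,\theta-\sqrt{c_2}\,(1-\theta)\big)^2,
\]
which gives the last claim.
\qed

\section{Global existence}\label{sec3}

We first exclude gradient blow-up of bounded solutions, and then bound the solutions.

\subsection{A Liouville theorem and continuation of bounded solutions}

Fix $\cK=[0,m]^2$. In the next two lemmas, a \emph{solution} is a smooth $\cK$-valued
solution of $w_t=\nabla\cdot(A(w)\nabla w)$, and constants may depend on $n,d_1,d_2$ and
$m$. Let
\[
\Psi(w)=(u+d_2)\log(u+d_2)+(v+d_1)\log(v+d_1).
\]
The diagonal entries of $\Psi''(w)A(w)$ are positive with product $1$, and the other two
entries lie in $(-1,0]$. Hence its symmetric part is uniformly positive definite on $\cK$.
For $\bar w\in\cK$, the function
$\Psi_{\bar w}(w)=\Psi(w)-\Psi(\bar w)-\Psi'(\bar w)(w-\bar w)$ is comparable to
$|w-\bar w|^2$. Testing by $\chi^2\Psi_{\bar w}'(w)$ with a cutoff function $\chi$ yields
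\begin{equation}\label{cacc}
\frac d{dt}\int\chi^2\Psi_{\bar w}(w)+\frac1C\int\chi^2|\nabla w|^2
\le C\int\big(|\nabla\chi|^2+|\chi\chi_t|\big)|w-\bar w|^2 .
\end{equation}

\begin{lem}\label{lem_eps}
There are $\varepsilon_0,C>0$ with the following property. If $w$ is a solution in $Q_2$,
$\bar w\in\cK$ and $\varepsilon:=\|w-\bar w\|_{L^2(Q_2)}\le\varepsilon_0$, then
$|\nabla w|\le C\varepsilon$ in $Q_1$.
\end{lem}
\proof
Let $\cE(P,r)$ be the mean square deviation of $w$ from its mean over $Q_r(P)$. We claim
that there are $\tau\in(0,\frac14)$ and $\varepsilon_1>0$ such that
\begin{equation}\label{decay}
\cE(P,r)\le\varepsilon_1\quad\mbox{implies}\quad\cE(P,\tau r)\le\tau\,\cE(P,r).
\end{equation}
By scaling we may assume $Q_r(P)=Q_1$. Fix $\tau$, and suppose that no $\varepsilon_1$
works. Then there are solutions $w_j$ with means $\bar w_j\to\bar w_\infty$ and
deviations $\cE_j\to0$ on $Q_1$ which violate the conclusion. By (\ref{cacc}), the
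functions $z_j=(w_j-\bar w_j)/\sqrt{\cE_j}$ have gradients bounded in $L^2(Q_{1/2})$. By
the equation, their time derivatives are bounded in $L^2(H^{-1})$ there. According to
the Aubin--Lions lemma, a subsequence converges in $L^2(Q_{1/2})$. The limit solves
$z_t=A(\bar w_\infty)\Delta z$ and has norm at most $|Q_1|^{1/2}$. By interior estimates
for this triangularizable system with constant coefficients, its mean square deviation
on $Q_\tau$ is at most $C_0\tau^2$, with $C_0$ independent of $\tau$. This is a
contradiction if $C_0\tau<1$.

For $P\in Q_{3/2}$ we have $\cE(P,\frac12)\le C\varepsilon^2$. If $\varepsilon_0$ is small,
iteration of (\ref{decay}) gives $\cE(P,r)\le C\varepsilon^2r$ for $r\le\frac12$. By
Campanato's criterion, $\|w-\bar w\|_{C^{1/2,1/4}(Q_{3/2})}\le C\varepsilon$. Now apply
Lemma \ref{lem_schauder} to $z=w-\bar w$.
\qed

\begin{lem}\label{lem_liouville}
Every solution in $\R^n\times(-\infty,0]$ is constant.
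\end{lem}
\proof
Suppose that $w$ is not constant. Then $\nabla w$ does not vanish identically on any set
$\{t\le t_1\}$. Otherwise $w$ would equal a constant $\bar w$ there, and (\ref{cacc}) with
$\chi=e^{-\sqrt{1+|x|^2}}$, justified by truncation, would give $w\equiv\bar w$ by
Gronwall's lemma. Hence for each point $P$ there is $r(P)>0$ with
$r(P)\sup_{Q_{r(P)}(P)}|\nabla w|=1$.

\emph{Step 1: a supporting line.} The supremum of $\psi_\zeta(w)$ over
$\R^n\times(-\infty,0]$ is continuous in $\zeta$. As $\psi_0=u$ and $\psi_1=-v$, it
vanishes for some $\zeta\in[0,1]$. Choose points $P_j$ at which $\psi_\zeta(w)\to0$, and
rescale $w$ parabolically about $P_j$ by $r(P_j)$. We obtain solutions $w_j=(u_j,v_j)$ in
$\R^n\times(-\infty,0]$ with
\begin{equation}\label{normal}
\sup_{Q_1}|\nabla w_j|=1 .
\end{equation}
Put $\varphi_j=-\psi_\zeta(w_j)\ge0$ and $p_j=u_j+v_j+d_1+\gamma\zeta\in[d_*,C]$. Then
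$\varphi_j(0,0)\to0$, and (\ref{psi}) gives
\begin{equation}\label{phi}
\pa_t\varphi_j=\nabla\cdot(p_j\nabla\varphi_j-\varphi_j\nabla p_j).
\end{equation}
By (\ref{cacc}), $\nabla w_j$ is bounded in $L^2(Q_\rho)$ for every $\rho$.

\emph{Step 2: $\varphi_j\to0$ in $L^2(Q_\rho)$ for every $\rho>1$.} Fix
$\tau\in(0,\frac14)$ and $I=[-2\tau,-\tau]$. In this step, constants may depend on $\tau$
and $\rho$. By (\ref{normal}), the coefficients of (\ref{phi}) are bounded in $Q_1$. The
Harnack inequality \cite{AS} gives $\sup_{B_{1/2}\times I}\varphi_j\le C\varphi_j(0,0)$, so
\[
\delta_j:=\frac1j+\sup_{B_{1/2}\times I}\varphi_j\to0 .
\]
Let $G_j=\log(1+\varphi_j/\delta_j)$ and $L_j=|\log\delta_j|$. For large $j$ we have
$0\le G_j\le CL_j$ everywhere and $G_j\le\log2$ on $B_{1/2}\times I$. Testing (\ref{phi})
by $\chi^2/(\varphi_j+\delta_j)$ with $\chi=\chi(x)$ shows that
\begin{equation}\label{log}
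\frac d{dt}\int\chi^2G_j\ge\frac{d_*}2\int\chi^2|\nabla G_j|^2
-C\int\big(|\nabla\chi|^2+\chi^2|\nabla p_j|^2\big).
\end{equation}
Hence $\int_I\int_{B_{2\rho}}|\nabla G_j|^2\le CL_j$. Poincar\'e's inequality and the bound
on $B_{1/2}$ then give $\int_I\int_{B_{2\rho}}G_j^2\le CL_j$. In particular,
$\int_{B_{2\rho}}G_j\le C\sqrt{L_j}$ at some time in $I$. We integrate (\ref{log}) up to
this time, with $\chi$ supported in $B_{2\rho}$ and equal to $1$ on $B_\rho$, and find
\[
\int_{B_\rho}G_j(\cdot,t)\le C\sqrt{L_j}\qquad\mbox{for all }t\in[-\rho^2,-2\tau].
\]
Since $G_j\ge L_j/2$ where $\varphi_j\ge\sqrt{\delta_j}$, it follows that $\varphi_j\to0$
in measure on $B_\rho\times[-\rho^2,-2\tau]$. As $\tau$ is arbitrary and the $\varphi_j$
are uniformly bounded, the claim follows.

\emph{Step 3: the limit is constant.} By the Aubin--Lions lemma, a subsequence of $(w_j)$
converges in every $L^2(Q_\rho)$ to some $\tilde w=(\tilde u,\tilde v)$. Its sum
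$\tilde S=\tilde u+\tilde v$ solves $\tilde S_t=\Delta(d_1\tilde u+d_2\tilde v)$ in
distributions. By Step 2, $\tilde u=\zeta\tilde S-\gamma\zeta(1-\zeta)$. Thus $\tilde S$ is
a bounded ancient solution of the heat equation
$\tilde S_t=(d_1\zeta+d_2(1-\zeta))\Delta\tilde S$. So $\tilde S$ is constant, and so is
$\tilde w$. Lemma \ref{lem_eps} now contradicts (\ref{normal}).
\qed

\begin{lem}\label{lem_cont}
If the solution from Lemma \ref{lem_loc} is bounded in $\Omega\times(0,\tm)$, then
$\tm=\infty$ and (\ref{bdd}) holds.
\end{lem}
\proof
Let $t_0=\min\{1,\tm/2\}$. It suffices to bound $\nabla w$ for $t\in[t_0,\tm)$. If it is
unbounded, there are $x_j\in\bom$ and $t_j\to\tm$ with
\[
\lambda_j^{-1}:=|\nabla w(x_j,t_j)|=\max_{\bom\times[t_0,t_j]}|\nabla w|\to\infty .
\]
The functions $w_j(x,t)=w(x_j+\lambda_jx,t_j+\lambda_j^2t)$ solve (\ref{sys}) with the
reaction multiplied by $\lambda_j^2$. They are bounded, and $|\nabla w_j|\le1$ for
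$-(t_j-t_0)\lambda_j^{-2}\le t\le0$. Testing the divergence form by a bump function of
radius $|t-t'|^{1/2}\le1$ gives $|w_j(x,t)-w_j(x,t')|\le C|t-t'|^{1/2}$.

By Lemma \ref{lem_schauder}, a subsequence converges locally in $C^{2,1}$, up to the
boundary after flattening it. The limit is a bounded nonnegative ancient solution without
reaction, and its gradient has length $1$ at $(0,0)$. It is defined either in $\R^n$, or
in a half-space with the Neumann condition. In the second case, even reflection extends
it to a classical, hence smooth, solution in $\R^n$. This contradicts Lemma
\ref{lem_liouville}.
\qed

\subsection{Bounds in $L^\infty$ and proof of Theorem \ref{theo_global}}

\noindent{\sc Proof} of Theorem \ref{theo_global} (ii).\quad
By Lemma \ref{lem_coord}, $h\le-h_*$ on $[0,1]$ with some $h_*\ge0$, and we can take
$h_*>0$ if the inequality is strict. Thus $R_1\le-h_*Z^2+CZ$ for $Z\ge1$. By (\ref{Z}) and
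the maximum principle, $Z$ grows at most exponentially in time, and it is bounded if
$h_*>0$. Lemma \ref{lem_cont} gives both assertions.
\qed

In low dimensions the sign of $h$ is not needed.

\begin{lem}\label{lem_2d}
If $n\le2$ and (\ref{W}) holds, then $w$ is bounded in $\Omega\times(0,\tm)$.
\end{lem}
\proof
There is $m>0$ with $c_1+mb_2<2\sqrt{mb_1c_2}$. Indeed, take $m=b_1c_2/b_2^2$ if
$c_1,b_2>0$, take $m$ small if $c_1\le0$, and take $m$ large if $b_2\le0$. Then
$f+mg\le CS-cS^2$ with some $c>0$. Integrating the equations, we see that $\io S$ is
bounded and that
\begin{equation}\label{L2}
\int_I\io S^2\le C\qquad\mbox{for all intervals }I\subset(0,\tm)\mbox{ with }|I|\le1 .
\end{equation}
Let $Y=(Z-1)_+$. For $p\ge2$ define
\[
m_p(K)=p(p-1)K(K-1)^{p-2},\qquad\Phi_p=\int_1^{1+Y}\ell_K\,m_p(K)\,dK .
\]
By (\ref{factor}), $Y^p/(1+d^*)\le\Phi_p\le Y^p$. Let $J_K$ be the vector field under the
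divergence in (\ref{ell}). On $\{Z>1\}$ we have $\ell_Z=0$ and
\begin{gather*}
\int_1^Z(\nabla\cdot J_K)\,m_p\,dK=\nabla\cdot\int_1^ZJ_K\,m_p\,dK-m_p(Z)\,J_Z\cdot\nabla Z,\\
J_Z=D\Big(\frac\theta{Z+d_1}+\frac{1-\theta}{Z+d_2}\Big)\nabla Z .
\end{gather*}
Also $|f|+|g|\le CZ^2$ there. We conclude that
\begin{equation}\label{Lp}
\frac d{dt}\io\Phi_p+c\io|\nabla Y^{p/2}|^2\le Cp\Big(1+\io Y^{p+1}\Big),
\end{equation}
with $c,C>0$ independent of $p$.

As $n\le2$, the Gagliardo--Nirenberg inequality gives
$\io Y^3\le C\|Y\|_{L^2}^2\|Y\|_{W^{1,2}}$. Hence $y=1+\io\Phi_2$ satisfies $y'\le Cy^2$. By
(\ref{L2}), the integral of $y$ over intervals of length at most $1$ is bounded, so the
uniform Gronwall lemma bounds $\|Y\|_{L^2}$ on $(0,\tm)$. Consequently,
\[
\io Y^{p+1}+\io Y^p\le C\|Y^{p/2}\|_{L^4}^2
\le C\|\nabla Y^{p/2}\|_{L^2}^{3/2}\|Y^{p/2}\|_{L^1}^{1/2}+C\|Y^{p/2}\|_{L^1}^2 .
\]
By Young's inequality and (\ref{Lp}),
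\[
\frac d{dt}\io\Phi_p+\io\Phi_p\le Cp^4\Big(1+\Big(\io Y^{p/2}\Big)^2\Big).
\]
Thus $M_p=\max\{1,\sup_t\io Y^p\}$ obeys $M_p\le\max\{C^p,Cp^4M_{p/2}^2\}$ for $p\ge4$.
Iterating along $p=2^j$ as in \cite{Al}, we find that $M_p^{1/p}$ stays bounded. Hence $Y$
is bounded.
\qed

\noindent{\sc Proof} of Theorem \ref{theo_global} (i).\quad
Combine Lemmas \ref{lem_2d} and \ref{lem_cont}.
\qed

\section{Finite-time blow-up}\label{sec4}

Throughout this section, $n\ge3$, $\Omega=B_R(0)$ and $c_1+b_2>2\sqrt{b_1c_2}$. We write
$r=|x|$ and $\Delta_{n+2}=\pa_r^2+\frac{n+1}r\pa_r$. If $\phi$ is smooth and radial, then
$\phi_r/r$ is a smooth radial function, which we regard as defined on a ball in
$\R^{n+2}$.

\subsection{Initial data and admissible times}

We first select the ratio near which the solution will stay.

\begin{lem}\label{lem_window}
After interchanging the two species if necessary, there are $\theta_0\in(0,1)$,
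$\eta_0\in(0,\min\{\theta_0,1-\theta_0\})$, $Z_*\ge1+2|\gamma|$ and $C>0$ such that
$h_0:=h(\theta_0)>0$ and
\begin{equation}\label{window}
\begin{gathered}
|R_1-h_0Z^2|\le\tfrac16h_0Z^2,\qquad0\le R_2\le CZ,\qquad f+g\ge0,\\
0\le\pa_\theta R_1\le CZ^2,\qquad\pa_ZR_2\ge0
\end{gathered}
\end{equation}
whenever $Z\ge Z_*$ and $|\theta-\theta_0|\le\eta_0$.
\end{lem}
\proof
The quadratic $h$ is negative at $0$ and $1$, and it is positive between two simple zeros
$\theta_-<\theta_+$. The bracket in the definition of $k$ has slope
$-(b_1+c_2+c_1+b_2)<0$. Therefore $k(\theta_-)>0$ or $k(\theta_+)<0$. Interchanging the
species replaces $\theta$ by $1-\theta$ and changes the sign of $k$, so we may assume
$k(\theta_-)>0$. Then $h$, $h'$ and $k$ are all positive at a point $\theta_0$ slightly to
the right of $\theta_-$. The claim follows from Lemma \ref{lem_coord}.
\qed

We fix
\[
\sigma=\frac1{32},\qquad\kappa=\max\big\{2,\sqrt{2h_0/d_*}\big\},
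\]
and a smooth function $\chi_0:[0,R]\to[0,1]$ which equals $1$ on $[0,\frac R2]$ and
vanishes near $R$. Four further parameters are chosen in the order
\[
\delta,\quad\mu,\quad\eta,\quad M .
\]
The first three are small and $M$ is large, each depending on its predecessors. In
particular,
\[
\delta\le\min\Big\{1,\frac{h_0}{6nd^*}\Big\},\qquad2\mu<\delta,\qquad
\mu R^2<\frac1{2Z_*},\qquad\eta\le\eta_0,\qquad M\ge\max\Big\{\frac1\eta,2Z_*\Big\}.
\]
Finitely many further requirements appear below. Until the end of Section
\ref{sec_shape}, the constants $C$ and those implied by $O(\cdot)$ do not depend on these
four parameters, unless stated otherwise.

The initial data are defined through (\ref{coord}) by
\begin{equation}\label{data}
\theta(r,0)=\theta_0,\qquad\frac1{Z(r,0)}=\frac1M+2\mu\int_0^rs\chi_0(s)\,ds .
\end{equation}
They are smooth, positive, radial and constant near $\pa\Omega$. For the corresponding
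solution we put
\[
H(t)=Z(0,t),\qquad\Theta(t)=\theta(0,t),\qquad L=-\frac{Z_r}{rZ}.
\]
We call $T\in(0,\tm)$ \emph{admissible} if the following inequalities hold in
$\bom\times[0,T]$:
\begin{gather}
Z\ge Z_*,\qquad|\theta-\theta_0|\le\eta,\qquad|\theta_r|\le\sqrt H,\label{H1}\\
rL\le\kappa\sqrt H\,(2-Z/H),\label{H2}\\
L\le\delta Z+\delta^3r^4H^3 .\label{H3}
\end{gather}
At $t=0$ we have $Z>Z_*$ and $L=2\mu\chi_0Z$. Hence $rL\le\sqrt{\mu M}$ for $r\le\frac R2$
and $rL\le\frac8R$ for $r\ge\frac R2$. For large $M$ it follows that
\begin{equation}\label{data2}
|\nabla\log Z(\cdot,0)|\le\sqrt M,\qquad|\nabla^2\log Z(\cdot,0)|\le CM .
\end{equation}
Thus (\ref{H1})--(\ref{H3}) are strict at $t=0$, and small times are admissible. We shall
show that they are strict on $\bom\times[0,T]$ for every admissible $T$. In all the
following lemmas, $T$ is admissible, the assertions refer to $t\in[0,T]$, and no constant
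depends on $T$.

\begin{lem}\label{lem_mono}
We have $Z_r\le0$, $\theta_r\le0$, $Z>Z_*$, $\theta\ge\theta_0$ and
\begin{equation}\label{Hode}
\tfrac23h_0H^2\le H'\le\tfrac76h_0H^2,\qquad\Theta'\le CH .
\end{equation}
\end{lem}
\proof
Let $\fb=2\gamma D\theta_r/\Gamma$ and $\fc=2\Lambda Z_r/\Gamma$. Differentiating (\ref{Z})
and (\ref{th}), we find that $U=-Z_r/r$ and $V=-\theta_r/r$ solve
\begin{align*}
U_t&=D\Delta_{n+2}U+(D_r+\fb)U_r
 +\Big(\frac{nD_r+\fb}r+\fb_r+\pa_ZR_1\Big)U+(\pa_\theta R_1)V,\\
V_t&=\Lambda\Delta_{n+2}V+(\Lambda_r+\fc)V_r
 +\Big(\frac{n\Lambda_r+\fc}r+\fc_r+\pa_\theta R_2\Big)V+(\pa_ZR_2)U .
\end{align*}
The coefficients are bounded on $[0,T]$, and the system is cooperative by (\ref{window}).
Since $U$ and $V$ are nonnegative at $t=0$ and vanish at $r=R$, they stay nonnegative. As
$R_1,R_2\ge0$, the minima of $Z$ and $\theta$ do not decrease. At the origin,
\[
H'=-nDHL(0,t)+R_1(H,\Theta),\qquad0\le L(0,t)\le\delta H,\qquad\Theta'\le R_2(H,\Theta).
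\]
Together with (\ref{window}), this gives (\ref{Hode}).
\qed

In particular, $H=\max Z\ge M$, $\Theta=\max\theta$, $L\ge0$ and
$|\nabla\log Z|\le2\kappa\sqrt H$. Moreover,
\begin{equation}\label{time}
T-t\le\frac3{2h_0H(t)}\qquad\mbox{for all }t\in[0,T].
\end{equation}

\subsection{The shape of the peak}\label{sec_shape}

The small oscillation of $\theta$ carries over to its derivatives on the length scale
$H^{-1/2}$.

\begin{lem}\label{lem_der}
We have $|\theta_r|\le C\eta\sqrt H$ and $|\theta_{rr}|+|\theta_r|/r\le C\eta H$. In
particular, $|\theta_r|<\sqrt H$.
\end{lem}
\proof
Fix $(x_0,t_0)\in\bom\times(0,T]$. Let $\lambda=H(t_0)^{-1/2}$ and
$t_1=\max\{0,t_0-\lambda^2\}$. By (\ref{Hode}), $H$ is comparable to $\lambda^{-2}$ on
$[t_1,t_0]$. By (\ref{Z}), (\ref{H1}) and (\ref{H2}), the function $\omega=\log Z$ satisfies
\[
|\nabla\omega|\le C\lambda^{-1},\qquad|\omega_t-D\Delta\omega|\le C\lambda^{-2}
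\qquad\mbox{in }\Omega\times[t_1,t_0].
\]
Since $\pa_\nu|x-x_0|^2\ge0$ on $\pa\Omega$, we may compare $\omega$ with
\[
\omega(x_0,t_1)\pm\big(\kappa+\kappa\lambda^{-2}|x-x_0|^2+C\lambda^{-2}(t-t_1)\big).
\]
Hence $|\omega-\omega(x_0,t_0)|\le C$ in $(B_\lambda(x_0)\cap\Omega)\times[t_1,t_0]$.

Rescale parabolically about $(x_0,t_0)$ by $\lambda$. The rescaled domain is a ball of
radius at least $R\sqrt M\ge1$, and $D$ differs from a positive constant by at most
$C\eta$. For small $\eta$, the local $W^{2,1}_p$ estimate for the heat equation with
$p=2(n+2)$ (\cite[Chapter IV]{LSU}) therefore applies by perturbation. It holds up to the
Neumann boundary and, in view of (\ref{data2}), up to the initial time. By embedding,
$\omega-\omega(x_0,t_0)$ and $\nabla\omega$ are bounded in $C^{1/2,1/4}$ on the part of
$Q_{1/2}$ where they are defined.

Now let $\bar Z=Z(x_0,t_0)\ge1$, and use the variables $y,s$ given by $x=x_0+\lambda y$ and
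$t=t_0+\lambda^2s/\bar Z$. This additional change of time does not increase the H\"older
norms just obtained. Equation (\ref{th}) becomes
\[
\theta_s=\frac\Lambda{\bar Z}\Delta_y\theta
+\frac{2\Lambda Z}{\Gamma\bar Z}\nabla_y\omega\cdot\nabla_y\theta+\lambda^2\frac{R_2}{\bar Z}.
\]
The leading coefficient is bounded below and uniformly H\"older continuous, the drift is
bounded, and the source is $O(\lambda^2)$. A local $W^{2,1}_p$ estimate first bounds the
H\"older norm of $\theta$ on a smaller cylinder. Then the drift and $R_2/\bar Z$ are
uniformly H\"older continuous there as well. The function $\theta-\theta_0$ is bounded by
$\eta$ and vanishes at $t=0$, so the local Schauder estimate yields
\[
|\nabla_y\theta|+|\nabla_y^2\theta|\le C(\eta+\lambda^2)\le C\eta\qquad\mbox{at }(y,s)=(0,0).
\]
Here we used $\lambda^2\le1/M\le\eta$. Scaling back proves the lemma.
\qed

We now derive the equation for $L$. We have
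\[
\omega_t=D(\Delta\omega+\omega_r^2)+\fb\omega_r+R_1/Z,\qquad\omega_r=-rL,\qquad
\Delta\omega=-nL-rL_r .
\]
Applying $-\frac1r\pa_r$ to the first identity gives $\cN L=\fs$. Here $\cN$ is the linear
operator
\[
\cN B=B_t-D\Delta_{n+2}B+(2DrL-\fe)B_r+(2DL-h_0Z-\fq)B,
\]
and
\[
\fe=D_r+\fb,\qquad
\fq=\frac{nD_r+\fb}r-rLD_r+\fb_r+Z\pa_Z\Big(\frac{R_1}Z\Big)-h_0Z,\qquad
\fs=-\frac{\theta_r}r\cdot\frac{\pa_\theta R_1}Z .
\]
By Lemma \ref{lem_coord}, both $R_1/Z$ and $Z\pa_Z(R_1/Z)$ equal
$h(\theta)Z+O(1)=h_0Z+O(\eta H)$. Lemmas \ref{lem_mono} and \ref{lem_der} and
$rL\le2\kappa\sqrt H$ therefore imply
\begin{equation}\label{err}
|\fe|+|\fb|\le C\eta\sqrt H,\qquad\frac{|\fe|}r+|\fq|\le C\eta H,\qquad
0\le\fs\le C\eta\min\Big\{H^2,\frac{H^{3/2}}r\Big\}.
\end{equation}
From (\ref{Z}) and $\Delta Z=\Delta_{n+2}Z+2LZ$ we also obtain
\begin{equation}\label{NZ}
\cN Z=Z\big(4DL-2Dr^2L^2+O(\eta H)\big).
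\end{equation}

\begin{lem}\label{lem_upper}
The inequalities (\ref{H2}) and (\ref{H3}) are strict.
\end{lem}
\proof
Each of them reads $L\le B$ for a positive function $B$. Equality cannot occur at $t=0$,
or at $r=R$, where $L=0$. In (\ref{H2}) it cannot occur at $r=0$ either. At any other
point of equality, the nonnegative function $B-L$ satisfies $\cN(B-L)\le0$. It therefore
suffices to prove $\cN B>\fs$ at such a point.

\emph{Inequality (\ref{H2}).} Here $B=X/r$ with $X=\kappa(2\sqrt H-Z/\sqrt H)$, and
\[
r\cN B=X_t-D\Delta X+(2DrL-\fe)X_r+\Big(\frac{(n-1)D}{r^2}+\frac\fe r-h_0Z-\fq\Big)X .
\]
We use $\kappa\sqrt H\le X\le2\kappa\sqrt H$, $X_r=\kappa rLZ/\sqrt H$ and
$Z_t-D\Delta Z=\fb Z_r+R_1$. With (\ref{err}), this gives
\[
\frac{r(\cN B-\fs)}{\kappa\sqrt H}
\ge\frac{H'}H-\frac{R_1}H+2Dr^2L^2\frac ZH-2h_0Z-C\eta H .
\]
At a point of equality, $r^2L^2\ge\kappa^2H$. The right-hand side is then at least
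\[
\big(\tfrac23h_0-C\eta\big)H+(2d_*\kappa^2-4h_0)Z,
\]
which is positive for small $\eta$.

\emph{Inequality (\ref{H3}).} Here $B=\delta Z+\delta^3r^4H^3$. For small $\eta$,
(\ref{Hode}) and (\ref{err}) give
\begin{align*}
\cN(r^4H^3)&=r^4H^3\Big(3\frac{H'}H+10DL-\frac{4\fe}r-h_0Z-\fq\Big)-4(n+4)Dr^2H^3\\
&\ge\frac{h_0}2r^4H^4-Cr^2H^3 .
\end{align*}
Put $y=\delta r^2H$. By Young's inequality and (\ref{NZ}),
\begin{equation}\label{NB}
\cN B-\fs\ge\delta DZL(4-2r^2L)+\delta H^2\Big(\frac{h_0}4y^2-C\delta^2\Big)-C\eta H^2 .
\end{equation}
At a point of equality, $L=\delta(Z+Hy^2)$ and $r^2L\le y+y^3$.

Suppose first that $y\le\frac12$. Then $r^2L\le1$. Integrating (\ref{H3}) in $r$ gives
$Z\ge He^{-y/2-y^3/6}\ge H/2$. Hence
\[
\cN B-\fs\ge H^2\Big(\frac{d_*}2\delta^2-C\delta^3-C\eta\Big).
\]
Suppose next that $y>\frac12$. From $\sqrt{\delta H}\,y^{5/2}\le rL\le2\kappa\sqrt H$ we
obtain $\delta y^3\le C\delta^{2/5}$. Moreover, $r^2L^2\le C\delta Hy^5$. Hence
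\[
\cN B-\fs\ge\delta H^2y^2\Big(\frac{h_0}4-C\delta^{2/5}\Big)-C\eta H^2 .
\]
In both cases the result is positive if $\delta$ is small and $\eta$ is small compared
with $\delta^2$.
\qed

A third barrier shows that the peak is narrow. We also need a lower bound for $Z$ around
the peak.

\begin{lem}\label{lem_profile}
There are $c,C>0$, which may depend on $\mu$ but not on $M$, such that
\begin{align}
Z(r,t)&\le CH(t)^\sigma r^{-2}\qquad\mbox{for }0<r\le R,\label{up}\\
Z(r,t)&\ge cr^{-2}\qquad\mbox{for }H(t)^{-1/2}\le r\le R/4.\label{low}
\end{align}
\end{lem}
\proof
For $r\le R/2$ let $\chi=(1-4r^2/R^2)^2$ and $B=\mu H^{-\sigma}Z\chi$. We have
\[
\cN(Z\chi)=\chi\,\cN Z+Z\big((4DrL-\fe)\chi_r-D\Delta_{n+2}\chi\big),\qquad rL\chi_r\le0 .
\]
With $r_0=R/2$, we compute $|\chi_r|=4r\sqrt\chi/r_0^2$ and
$\Delta_{n+2}\chi=8r^2/r_0^4-4(n+2)\sqrt\chi/r_0^2$. Young's inequality then gives
\[
-\fe\chi_r-D\Delta_{n+2}\chi\le-\frac{4d_*r^2}{r_0^4}+C\sqrt\chi+C\fe^2\chi
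\le C(1+\fe^2)\chi\le C\eta H\chi .
\]
For the middle inequality, consider $r\le r_0/2$ and $r\ge r_0/2$ separately. Wherever
$L\le B$ we have $L\le\mu H$. There (\ref{NZ}) and (\ref{Hode}) yield
\[
\cN B\le BH\big(4d^*\mu+C\eta-\tfrac23\sigma h_0\big)\le0\le\cN L,
\]
provided that $\mu$ and $\eta$ are small. Since $L\ge B$ at $t=0$ and at $r=R/2$, the
maximum principle shows that $L\ge B$. This means that $(1/Z)_r\ge\mu H^{-\sigma}r\chi$.
Integration proves (\ref{up}) for $r\le R/4$, and the monotonicity of $Z$ extends it to
$r\le R$.

Now let $H(t)^{-1/2}\le\rho\le R/4$. We claim that there is $s\in[0,t]$ with
\[
t-s\le C\rho^2\qquad\mbox{and}\qquad Z(\cdot,s)\ge c\rho^{-2}\mbox{ in }B_{2\rho}.
\]
If $\rho^{-2}\le M$, take $s=0$ and use (\ref{data}) and (\ref{time}). Otherwise choose $s$
with $H(s)=\rho^{-2}$, and use (\ref{time}) and $|\nabla\log Z(\cdot,s)|\le2\kappa/\rho$.

The function $\phi=\big((r/\rho-1)(2-r/\rho)\big)_+^3$ is of class $C^2$ and satisfies
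$\Delta\phi\ge-C\rho^{-2}\phi$. Since $S_t=\Delta(d_1u+d_2v)+f+g$ and $f+g\ge0$, we have
\[
\frac d{dt}\io S\phi\ge-C\rho^{-2}\io S\phi .
\]
Thus $S(\cdot,t)\ge c\rho^{-2}$ somewhere in $B_{2\rho}\setminus B_\rho$. As $S\le CZ$ and
$Z_r\le0$, this proves (\ref{low}).
\qed

\subsection{Freezing of the ratio and proof of Theorem \ref{theo_blowup}}

The parameters $\delta,\mu,\eta$ are now fixed. Constants may depend on them, but not on
$M$. The next lemma is the only place where $n\ge3$ is used.

\begin{lem}\label{lem_freeze}
Let $I=[t_0,t_1]\subset[0,T]$ and $N=H(t_0)$, and suppose that $H(t_1)\le2N$. If $M$ is
large, then
\[
\Theta(t)\le\Theta(t_0)+CN^{-\sigma/2}\qquad\mbox{for all }t\in I .
\]
\end{lem}
\proof
By (\ref{time}), $|I|\le C/N$. Put $\rho=N^{-3/8}$. For large $M$, (\ref{low}) and the
monotonicity of $Z$ give
\begin{equation}\label{Zrho}
Z\ge c\rho^{-2}\qquad\mbox{in }B_\rho\times I .
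\end{equation}

\emph{Step 1: the ratio at distance $\rho$.} Let
$\zeta(t)=\Theta(t_0)+N^{1-\sigma}(t-t_0)$. For large $M$ we have
$\zeta\le\Theta(t_0)+CN^{-\sigma}<1$ on $I$. By (\ref{factor}), $\psi=\psi_{\zeta(t)}$ has
the sign of $\theta-\zeta$, so $\psi(\cdot,t_0)\le0$. It solves (\ref{psi}) with the
additional source
\[
\zeta'\,\pa_\zeta\psi_\zeta=N^{1-\sigma}\big(-S+\gamma(1-2\zeta)\big)\le-\tfrac12N^{1-\sigma}Z .
\]
We test by smooth nondecreasing approximations of ${\bf1}_{\{\psi>0\}}$. The diffusion term
has a favourable sign, and the contribution of $\psi\nabla S$ vanishes in the limit.
Therefore
\[
\io\psi_+(\cdot,t)\le\int_I\io\big(CZ^2-\tfrac12N^{1-\sigma}Z\big)_+
\qquad\mbox{for all }t\in I .
\]
The integrand vanishes unless $Z\ge cN^{1-\sigma}$. By (\ref{up}), this requires
$r\le CN^{\sigma-1/2}$. As $Z\le2N$, we obtain
\[
\io\psi_+(\cdot,t)\le CN^{1-\frac n2+n\sigma}.
\]
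On the other hand, (\ref{factor}), (\ref{Zrho}) and $\theta_r\le0$ show that the left-hand
side is at least $c\rho^{n-2}(\theta(\rho,t)-\zeta(t))_+$. Hence
\[
\theta(\rho,t)\le\zeta(t)+CN^{n\sigma-\frac{n-2}8}.
\]
For $n\ge3$ we have $(n+1)\sigma\le\frac{n-2}8$, and we conclude that
\begin{equation}\label{step1}
\theta(\rho,t)\le\Theta(t_0)+CN^{-\sigma}\qquad\mbox{for all }t\in I .
\end{equation}

\emph{Step 2: the oscillation in $B_\rho$.} By (\ref{eig}), the first component of
$A(w)w_r$ is $D\theta Z_r+\Lambda(Z+d_1)\theta_r$. We integrate the equation for $u$ over
$B_r$ and use $Z_r\le0$ and $\theta_r\le0$. This gives
\[
Z^2|\theta_r|\le-\Lambda(Z+d_1)\theta_r\le r^{1-n}\int_0^r(f-u_t)(s,t)\,s^{n-1}\,ds .
\]
Since $|f|\le CN^2$ and $0\le u\le CN$, integration in time yields
$\int_IZ^2|\theta_r|\,dt\le CrN$. We use (\ref{Zrho}) and integrate over $r\in(0,\rho)$ to
find
\begin{equation}\label{step2}
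\int_I\big(\Theta(t)-\theta(\rho,t)\big)\,dt\le C\rho^6N=CN^{-5/4}.
\end{equation}

\emph{Step 3: the value at the centre.} By (\ref{step1}) and (\ref{step2}),
\[
\int_I\big(\Theta(t)-\Theta(t_0)\big)_+\,dt\le CN^{-1-\sigma}.
\]
By (\ref{Hode}), $\Theta'\le C_1N$ on $I$ with some $C_1>0$. Suppose that
$\Theta(t)-\Theta(t_0)=m>0$ at some $t\in I$. Then $t-t_0\ge m/(C_1N)$, and
$\Theta(s)-\Theta(t_0)\ge m-C_1N(t-s)$ for $s\in[t_0,t]$. The above integral is thus at
least $m^2/(2C_1N)$, whence $m\le CN^{-\sigma/2}$.
\qed

\noindent{\sc Proof} of Theorem \ref{theo_blowup}.\quad
Let $T$ be admissible. Divide $[0,T]$ at the times when $H$ equals $2^jM$, and apply Lemma
\ref{lem_freeze} on each piece. For sufficiently large $M$, independently of $T$, this
gives
\[
\theta_0\le\theta\le\theta_0+C\sum_{j=0}^\infty(2^jM)^{-\sigma/2}\le\theta_0+\frac\eta2
\qquad\mbox{in }\bom\times[0,T].
\]
Together with Lemmas \ref{lem_mono}, \ref{lem_der} and \ref{lem_upper}, this shows that all
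inequalities in (\ref{H1})--(\ref{H3}) are strict on $\bom\times[0,T]$. By continuity, the
set of admissible times is therefore open in $(0,\tm)$. It is also nonempty and relatively
closed, so every $T<\tm$ is admissible.

Now (\ref{time}) gives $\tm\le3/(2h_0M)<\infty$. By Lemma \ref{lem_cont} the solution is
unbounded, so the increasing function $H$ tends to $\infty$ as $t\nearrow\tm$. Integrating
(\ref{Hode}), we obtain
\[
\tfrac23h_0(\tm-t)\le\frac1{H(t)}\le\tfrac76h_0(\tm-t)\qquad\mbox{for all }t\in(0,\tm).
\]
Finally, $u+v\le H+d^*$, while $u(0,t)\ge\theta_0H(t)$ and
$v(0,t)\ge(1-\theta_0-\eta_0)H(t)$. This proves the asserted rates with $T=\tm$.
\qed

\end{document}
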